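\documentclass[12pt,letterpaper]{article}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Short proofs of two theorems of Galvin\\ on independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $i_t(G)$ for the number of $t$-element independent sets of a graph $G$. Galvin proved that for the random bipartite graph $G(n,n,p)$ with $p$ fixed, the sequence $(i_t)$ is almost surely unimodal, and log-concave outside a short initial segment. We derive this, and his results for smaller $p$, from one first moment estimate and a trivial count. The range of the log-concavity statement grows from $p=\Omega(\sqrt{(\ln n)/n})$ to $p=\Omega((\ln n)/n)$.

Galvin also proved that for each $x>0$, the graph $K_{\delta,n-\delta}$ uniquely maximizes $\sum_t i_t(G)x^t$ over $n$-vertex graphs of minimum degree at least $\delta$, once $n$ exceeds an explicit quadratic function of $\delta$. We prove this in a few lines by bounding the derivative of the polynomial. The proof needs only $n\geq(\delta+1)(1+1/x)^2$, which is a weaker requirement than the original one for all $x>0$ and $\delta\geq1$.
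\end{abstract}

\section{Introduction}

A set of vertices in a finite simple graph $G$ is {\em independent} if no two of its members are adjacent. We write $i_t(G)$ for the number of such sets with $t$ elements, and $\alpha(G)$ for the largest $t$ with $i_t(G)>0$. Galvin's paper \cite{Galvin} has two main theorems about these numbers. This note gives a simpler, self-contained proof of each, under weaker hypotheses.

The first theorem describes the shape of the {\em independent set sequence} $(i_t(G))_{t=0}^{\alpha(G)}$. A sequence $(a_t)$ is {\em unimodal with mode $k$} if it is non-decreasing up to index $k$ and non-increasing from there on. For odd $n$, ``mode $n/2$'' means that one of $(n\pm1)/2$ is a mode, which is the sense in which it is established in \cite{Galvin}. The sequence is {\em log-concave} if $a_t^2\geq a_{t-1}a_{t+1}$ at every interior index.

Levit and Mandrescu \cite{LM} conjectured unimodality for a class of graphs that includes all bipartite graphs. Bhattacharyya and Kahn \cite{BK} later found bipartite counterexamples, but Galvin had already shown that typical graphs with two equal classes do satisfy the conjecture. Let $G(n,n,p)$ be the random bipartite graph with two classes of size $n$, in which the $n^2$ possible edges appear independently with probability $p=p(n)\in(0,1]$. An event holds {\em almost surely} if its probability is $1-o(1)$ as $n\to\infty$. The following is proved in Section \ref{sec-random}.

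\begin{thm}\label{thm-random}
Let $G=G(n,n,p)$ and $T=\lfloor(11\ln n)/p\rfloor$.
\begin{enumerate}
\item\label{p1} If $p\geq5/\ln n$, then almost surely $\alpha(G)=n$, the whole independent set sequence of $G$ is unimodal with mode $n/2$, and $(i_t(G))_{t=T}^n$ is log-concave.
\item\label{p2} If $p\geq(22\ln n)/n$, then almost surely $(i_t(G))_{t=T}^n$ is log-concave and is unimodal with mode $n/2$.
\item\label{p3} If $n$ is large, then for every $p$ and every outcome $G$ the sequence $(i_t(G))_{t=0}^{\ell}$ is strictly increasing, where $\ell=\lfloor\log_2n-\log_2\log_2n\rfloor$.
\end{enumerate}
\end{thm}

\begin{cor}
If $0<\varepsilon<1/2$ is fixed and $np/\ln n\to\infty$, then almost surely $(i_t(G(n,n,p)))_{t=\lfloor\varepsilon n\rfloor}^n$ is log-concave and has mode $n/2$.
\end{cor}

Each part contains the corresponding part of \cite[Theorem 1.2]{Galvin}. There, part \ref{p1} requires $p$ to be bounded away from $0$, and part \ref{p2} requires $p\geq D\sqrt{(\log n)/n}$ for a large constant $D$. Part \ref{p3} appears as an almost sure statement for $p\geq(\log n+\log\log n+\omega(1))/n$, with $\log n-2\log\log n$ in place of $\ell$.

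We keep Galvin's plan of comparing $i_t(G)$ with $2\binom nt$, the number of $t$-sets inside a single class. To control the remaining independent sets, he first establishes several expansion properties of $G$, using Chernoff bounds and a Hamiltonicity theorem of Frieze, and then counts within a graph that has those properties. We apply Markov's inequality directly to the number of remaining sets, so no structural information about $G$ is needed.

\medskip

The second theorem is an extremal result for the {\em independence polynomial}
$$
P(G,x)=\sum_{t\geq0}i_t(G)x^t.
$$
The extremal graph is the complete bipartite graph $K_{\delta,n-\delta}$, whose polynomial is $(1+x)^{n-\delta}+(1+x)^\delta-1$. We take $\delta$ to be a positive integer, since for $\delta=0$ the edgeless graph is plainly the unique maximizer.

\begin{thm}\label{thm-degree}
Let $x>0$ and $n\geq(\delta+1)(1+1/x)^2$. Then every $n$-vertex graph $G\neq K_{\delta,n-\delta}$ with minimum degree at least $\delta$ satisfies
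$$
P(G,x)<P(K_{\delta,n-\delta},x).
$$
\end{thm}

We prove this in Section \ref{sec-degree}, where we also check that it implies Galvin's theorem with its exact constants.

\begin{cor}[Galvin \cite{Galvin}]\label{cor-galvin}
For $x>0$ put
$$
C_x=\frac{\ln(1+x)}{\ln(1+x)-\frac{x}{1+x}},\qquad
D_x=\frac{2\ln\frac{x}{1+x}}{\ln(1+x)}.
$$
The conclusion of Theorem \ref{thm-degree} holds whenever
\begin{equation}\label{galvin-cond}
n\geq(C_x-1)\delta^2+\bigl((1-D_x)C_x+1+D_x\bigr)\delta-D_x.
\end{equation}
\end{cor}

At $x=1$ the polynomial counts all independent sets, and Theorem \ref{thm-degree} asks for $n\geq4\delta+4$. More is known in this case. Cutler and Radcliffe \cite{CR} showed, by graph modifications and discharging, that $K_{\delta,n-\delta}$ is a maximizer for all $n\geq2\delta$, and Gong, Wang, Zhu and Yuan \cite{GWZY} recently gave another proof using the Kruskal--Katona theorem and a case analysis. We do not recover that range.

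There are also results on individual coefficients. Following work of Engbers and Galvin \cite{EG} and of Law and McDiarmid \cite{LawM}, Gan, Loh and Sudakov \cite{GLS} proved that $i_t(G)\leq i_t(K_{\delta,n-\delta})$ when $t\geq3$ and $n\geq2\delta$. Chao and Dong \cite{CD} have a short proof of a more general inequality. The comparison can fail at $t=2$, however, so one cannot obtain Corollary \ref{cor-galvin} just by summing over $t$.

The proof in \cite{Galvin} uses a weighted form of Alekseev's inequality to reduce to graphs with a very large independent set. It then finds $\delta$ vertices with many neighbors in that set, and estimates separately the independent sets that meet and that avoid those vertices. From that proof we retain the easy case $\alpha(G)=n-\delta$, and the aim of showing $P(G,x)\leq(1+x)^{n-\delta}$ otherwise. The rest is replaced by one observation: if $\alpha(G)<n-\delta$, then the non-neighbors of any vertex either span an edge or number at most $n-\delta-2$.

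Counting independent sets or cliques through their vertices is a standard device, used for example in \cite{EG,GLS}. The closest precedents we know are stated for cliques in the complement. The vertex weights of \cite{GWZY} are the integrals over $[0,1]$ of the summands in (\ref{derivative}) below, and our bound on those summands is the simplest instance of applying Zykov's theorem inside a neighborhood, as Kirsch and Radcliffe do in \cite{KR}. What we add is that this elementary instance already gives Galvin's whole theorem, for every $x>0$.

\section{Proof of Theorem \ref{thm-random}}\label{sec-random}

Throughout, $n$ is large and $i_t=i_t(G)$. Let $M_t$ be the number of independent $t$-sets that meet both classes. For $1\leq t\leq n$ put $b_t=2\binom nt$ and $X_t=M_t/b_t$, so that
$$
i_t=(1+X_t)\,b_t\qquad\text{and}\qquad X_t\geq0.
$$
A $t$-set with $k\leq t/2$ vertices in one class and $t-k$ in the other is independent with probability $(1-p)^{k(t-k)}\leq e^{-pkt/2}$. Hence for every $t\geq 1$,
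\begin{equation}\label{mixed}
\E M_t\leq2\sum_{1\leq k\leq t/2}\binom nk\binom n{t-k}e^{-pkt/2}.
\end{equation}
We have $\binom nk\leq n^k/k!$. For $t\leq n$ we also have $\binom n{t-k}\leq\binom nt\bigl(\frac{t}{n-t+1}\bigr)^k$, because the ratio $\binom n{j-1}/\binom nj=\frac{j}{n-j+1}$ increases with $j$. So for $1\leq t\leq n$,
\begin{equation}\label{moment}
\E X_t\leq e^{\lambda_t}-1,\qquad\text{where}\quad
\lambda_t=\frac{nt}{n-t+1}\,e^{-pt/2}.
\end{equation}

\medskip
\noindent{\em Part \ref{p2}.} Here $T\leq n/2$ and $pT\geq10\ln n$. For $T\leq t\leq n$ we get $\lambda_t\leq n^2\cdot n^{-5}$, and so $\E X_t\leq2n^{-3}$. By Markov's inequality applied to $\sum_{t=T}^nX_t$, with probability at least $1-2/n$ we have
\begin{equation}\label{close}
b_t\leq i_t\leq(1+1/n)\,b_t\qquad\text{for all }T\leq t\leq n.
\end{equation}
The binomial coefficients have enough slack to absorb this error. The ratio $b_{t+1}/b_t=(n-t)/(t+1)$ exceeds $1+1/n$ for $t\leq n/2-1$, and by symmetry so does $b_{t-1}/b_t$ for $t\geq n/2+1$. Thus (\ref{close}) makes $(i_t)_{t=T}^n$ unimodal with mode $n/2$. For $T<t<n$, it also gives
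$$
i_t^2\geq b_t^2=\Bigl(1+\frac1t\Bigr)\Bigl(1+\frac1{n-t}\Bigr)b_{t-1}b_{t+1}
\geq\Bigl(1+\frac1n\Bigr)^2b_{t-1}b_{t+1}\geq i_{t-1}i_{t+1}.
$$

\medskip
\noindent{\em Part \ref{p1}.} By part \ref{p2}, it suffices to show that almost surely $i_0\leq i_1\leq\dots\leq i_T$ and $i_{n+1}=0$. Now $T\leq3\ln^2n$. For $1\leq t<T$, the inequality $ue^{-u}\leq1/e$ gives
$$
\lambda_t\leq2te^{-pt/2}\leq\frac4{ep}\leq\frac{\ln n}3.
$$
By (\ref{moment}), $\sum_{t=1}^{T-1}\E X_t\leq Tn^{1/3}=o(\sqrt n)$. So almost surely $X_t\leq\sqrt n$ for all $1\leq t<T$, and for these $t$ we then have
$$
i_t\leq(1+\sqrt n)\,b_t\leq\frac{n-t}{t+1}\,b_t=b_{t+1}\leq i_{t+1}.
$$
Also $i_0=1<2n=i_1$. Finally, take $t=n+1$ in (\ref{mixed}). Since $\binom nk\binom n{n+1-k}\leq n^{2k}$ and $e^{-p(n+1)/2}\leq n^{-5}$,
$$
\E\, i_{n+1}=\E M_{n+1}\leq2\sum_{k\geq1}n^{-3k}=o(1).
$$

\medskip
\noindent{\em Part \ref{p3}.} Let $1\leq t\leq\ell$. Then $t2^t\leq n$ and $(1-t/n)^t\geq1-t^2/n\geq1/2$. Whatever the edges of $G$ are, it follows that
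$$
i_{t-1}\leq\frac{(2n)^{t-1}}{(t-1)!}<\frac{n^t}{t!}\leq\frac{2(n-t)^t}{t!}\leq b_t\leq i_t.
$$
This completes the proof. \qed

\section{Proof of Theorem \ref{thm-degree}}\label{sec-degree}

Put $m=n-\delta$. The hypothesis on $n$ gives $m\geq2$, and it rearranges to
\begin{equation}\label{hyp}
n\,\frac{1+2x}{1+x}\leq(1+x)(m-1).
\end{equation}

Suppose first that $G$ has an independent set of size $m$. Each vertex of this set must be adjacent to all $\delta$ vertices outside it. So $G$ is $K_{\delta,m}$ with at least one edge added, and $P(G,x)<P(K_{\delta,m},x)$.

Now suppose that $G$ has no independent set of size $m$. For a vertex $v$, let $G_v$ be the graph left after deleting $v$ and its neighbors. Counting each independent set once for each of its vertices gives $t\,i_t(G)=\sum_v i_{t-1}(G_v)$, that is,
\begin{equation}\label{derivative}
P'(G,y)=\sum_vP(G_v,y).
\end{equation}
Let $0\leq y\leq x$. The graph $G_v$ has at most $m-1$ vertices, so if it has an edge then $P(G_v,y)\leq(1+2y)(1+y)^{m-3}$. If it has no edge, then its vertices together with $v$ are independent in $G$, so it has at most $m-2$ vertices and $P(G_v,y)\leq(1+y)^{m-2}$. In both cases
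$$
P(G_v,y)\leq\frac{1+2y}{1+y}\,(1+y)^{m-2}\leq\frac{1+2x}{1+x}\,(1+y)^{m-2}.
$$
By (\ref{hyp}) and (\ref{derivative}), $P'(G,y)\leq(1+x)(m-1)(1+y)^{m-2}$. Integrating over $0\leq y\leq x$ gives
$$
P(G,x)\leq1+(1+x)\bigl((1+x)^{m-1}-1\bigr)=(1+x)^m-x<P(K_{\delta,m},x),
$$
as required. \qed

\begin{proof}[Proof of Corollary \ref{cor-galvin}]
We only have to compare the two thresholds. Put $s=\sqrt{1+x}$. The standard inequalities $1-1/z<\ln z\leq\sqrt z-1/\sqrt z$, valid for $z>1$, give $x/s^2<\ln(1+x)\leq x/s$ and $\ln(1+1/x)>1/s^2$. Therefore
$$
C_x-1\geq\frac{x/s^2}{x/s-x/s^2}=\frac{s+1}{x}
\qquad\text{and}\qquad
-D_x\geq\frac{2}{sx}.
$$
In (\ref{galvin-cond}), replace $\delta^2$ by $\delta$ and discard the positive term $-D_x$. Since $s>1$, we obtain
$$
n\geq\delta\bigl(2C_x-D_x(C_x-1)\bigr)
\geq\delta\Bigl(2+\frac4x+\frac2{x^2}\Bigr)
\geq(\delta+1)\Bigl(1+\frac1x\Bigr)^2,
$$
and Theorem \ref{thm-degree} applies.
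\end{proof}

\end{document}
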